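# The Resolving Power of the Earth as an Energy Filter for UHE Neutrinos

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nadir angles of upward going showers carry information on the energies of the primary neutrinos. We determine how much, with regeneration included to all orders. In an opaque, uniform Earth, $N$ events resolve at most $(1+o(1))\ln N/\ln\Lambda$ independent features of the primary spectrum, and almost every trigger efficiency attains this number. The constant $\Lambda$ is given in closed form and depends only on the ratio of the largest to the smallest cross section. For three decades in energy, $\Lambda\approx 8.8$. For scale free cascades we also obtain the exact relation between angle and energy for a single event.

## 1. Introduction

An orbiting detector which records the directions of upward going showers can hope to learn two things from absorption in the Earth:

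- the energy spectrum of the incident ultrahigh energy (UHE) neutrinos;
- the energy of the neutrino responsible for a given event.

This use of the Earth was proposed by Domokos and Kovesi-Domokos [1]. They matched the mean free path to the chord and so assigned one energy to each nadir angle, noting that the assignment holds only on average. Tau regeneration [2] and Earth skimming taus [3] have since become central to the subject. The angular distribution produced by a given spectrum can now be computed from transport equations [4] or by simulation [5]. Ref. [6] reviews the experiments in space.

Less is known about the inverse problem. Jain, Ralston and Frichter [7] observed that the angular distribution constrains the incident spectrum. The same distribution measures the cross section [8], and the detailed forecast of ref. [9] does this for power law spectra, neglecting regeneration. Without regeneration one has to invert a truncated Laplace transform, whose singular values have long been understood [10]. Rational approximation gives upper bounds for more general kernels [11], and we use that technique below. We know of no earlier determination of the resolving power when the neutrinos regenerate.

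Here we obtain matching upper and lower bounds on that resolving power. No scaling is assumed for the cross section, the inelasticity or the tau energy loss. The lower bound is the delicate part, since regeneration can erase the information altogether.

Section 2 describes the filter and states the main result, which is proved in Section 3. Section 4 treats single events and returns to the example of ref. [1]. Section 5 discusses the limitations.

## 2. "A Spectrometer Underfoot"

Let $E_-$ be the detection threshold and $E_+$ the highest primary energy. We label an energy $E$ by the inverse neutrino mean free path $\sigma(E)$, in cm²/g, which we take to be continuous and strictly increasing. Put
$$a=\sigma(E_-),\qquad b=\sigma(E_+).$$
In a uniform Earth of density $\rho_\oplus$, the nadir angle $\theta$ is equivalent to the column depth $X=2\rho_\oplus R_\oplus\cos\theta$. We treat the Earth as opaque and let $X$ extend to infinity. Below, $c$ and $C$ denote positive constants whose values may change.

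A *history* consists of $m\ge1$ neutrino flights, with labels $\sigma=\sigma_1\ge\dots\ge\sigma_m$. After the last flight, a tau or a shower reaches the surface with an energy label $\omega\in[a,\sigma_m]$. Let $\ell$ be the total column depth crossed other than as a neutrino. We assume the following, for some $\beta>0$ and $r\ge0$.

**(A)** Always $\ell\le X_0$, and only chords with $X\ge X_0$ are used.

**(B)** An interaction at $\sigma$ regenerates on average at most $Cd^{\beta}$ neutrinos with label above $\max(a,\sigma-d)$.

**(C)** After an interaction at $\sigma$, the mean column depth over which the tau or shower exists with $\omega\ge\sigma-d$ lies between $cd^{\,r}$ and $Cd^{\,r}$, for $0<d\le\sigma-a$.

Deep inelastic scattering has an inelasticity distribution which is bounded, and is positive at $y=0$. This gives (B) with $\beta=1$. If the tau energy loss has a continuous part and a bounded mean rate, it also gives (C) with $r=2$: one power of $d$ comes from the inelasticity and one from the path. A continuous loss $-dE/dX\ge b_cE$ gives (A) with $X_0=b_c^{-1}\ln(E_+/E_-)$. For three decades and $b_c=5\times10^{-7}$ cm²/g, the excluded chords lie within about a quarter of a degree of the horizon.

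Given the energies, the flight lengths are independent exponential variables. Let $P_{\sigma_1\dots\sigma_m}$ be the density of their sum. The number of triggers per primary is then
$$K(\sigma,X)=\int d\nu_\sigma\;\epsilon(\omega)\,P_{\sigma_1\dots\sigma_m}(X-\ell).\tag{1}$$
Here $d\nu_\sigma$ sums over histories with their probabilities and integrates over the column depth between the last vertex and the surface. The trigger efficiency $\epsilon$ is called *admissible* if $c(\omega-a)^r\le\epsilon(\omega)\le1$.

Write the primary spectrum as $\phi(\sigma)[1+f(\sigma)]\,d\sigma$. The reference density $\phi$ is bounded above and away from zero on $[a,b]$, and $\|f\|^2=\int f^2\phi\,d\sigma$. Events are Poisson distributed. At $f=0$ their intensity is $Nw(X)R(X)$, where
$$R(X)=\int K(\sigma,X)\phi\,d\sigma,\qquad\int_{X_0}^\infty wR\,dX=1.$$
The angular acceptance $w$ is any positive continuous function with $\ln w=o(X)$. An isotropic flux through a horizontal area has $w\propto X$.

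The Fisher information on $f$ contained in the angles is $NI(f)$, with
$$I(f)=\int_{X_0}^\infty dX\,\frac{w(X)}{R(X)}\left[\int K(\sigma,X)f\phi\,d\sigma\right]^2.\tag{2}$$
Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of this form. The amplitude of the $k$th eigenfunction has Cramér–Rao variance $1/(N\lambda_k)$. The number of measurable features of the spectrum is therefore
$$M(N)=\#\{k:\ N\lambda_k\ge1\}.$$

We must also say what "almost every efficiency" means. At level $L=1,2,\dots$, divide $[a,b]$ into $2^L$ equal windows $J$. Let $\chi_J$ be a rescaled copy of a fixed smooth bump, with values in $[0,1]$, supported in $J$ and equal to 1 on its middle half. Given any admissible $\epsilon_0$ and any $\delta\in(0,1]$, set
$$\epsilon=\epsilon_0\Big[1-\delta\sum_{L}2^{-L^2}\sum_{J\text{ of level }L}\xi_J\chi_J\Big],\tag{3}$$
with the $\xi_J$ independent and uniform on $[0,1]$. This modulation is infinitely differentiable and as small as we please. A property holds for *almost every* efficiency if it has probability one for each $\epsilon_0$ and $\delta$.

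**Theorem 1.** *Assume (A)–(C). With $\mathsf K$ the complete elliptic integral of the first kind, as a function of its modulus, define*
$$\kappa=\frac{a}{2b-a},\qquad \ln\Lambda=2\pi\,\frac{\mathsf K(\kappa)}{\mathsf K(\sqrt{1-\kappa^2})}=\frac{\pi^2}{\ln(4/\kappa)-\kappa^2/4+O(\kappa^4)}.\tag{4}$$

*(i) For every admissible efficiency, $\lambda_k\le\Lambda^{-k+o(k)}$.*

*(ii) For almost every efficiency, $\lambda_k=\Lambda^{-k+o(k)}$, so that*
$$M(N)=(1+o(1))\,\frac{\ln N}{\ln\Lambda}.\tag{5}$$

*(iii) Fix any finite set of energy bins and a nonnegative, nonzero spectral shape in each. For almost every efficiency, the event rate as a function of nadir angle determines the flux in every bin.*

Part (iii) extends the correspondence of ref. [1] from an average energy to an arbitrarily finely binned spectrum. Parts (i) and (ii) give its price: asymptotically, each further feature costs a factor $\Lambda$ in exposure.

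## 3. Counting the Modes

**A contour representation.** Choose units with $b=1$. By (B) and an integration by parts, the mean of $\sum e^{-q(\sigma-\sigma')}$ over the daughters $\sigma'\ge a$ of one interaction is at most $Cq^{-\beta}$. The total drop in $\sigma$ along a history is less than 1. Hence the histories with $m$ flights have measure at most $Ce^{q}(Cq^{-\beta})^{m-1}$. Taking $q=m$,
$$\nu_\sigma(m\text{ flights})\le C^m m^{-\beta(m-1)}.\tag{6}$$
Conditions (B) and (C) also give
$$\nu_\sigma(m\text{ flights},\ \omega\ge\sigma-d)\le Cd^{\,r}(Cd^\beta)^{m-1}.\tag{7}$$

Inverting the Laplace transform of $P$, we find for $x\ge0$
$$K(\sigma,X_0+x)=\oint\frac{du}{2\pi i}\,e^{-ux}F(\sigma,u),\qquad F=\int d\nu_\sigma\,\epsilon(\omega)\,e^{-u(X_0-\ell)}\prod_{j=1}^m\frac{\sigma_j}{\sigma_j-u}.\tag{8}$$
The contour runs clockwise at a small distance $d<a$ from $[a,b]$. On it, the exponential in $F$ has modulus at most 1 and the product has modulus at most $d^{-m}$. By (6) the sum over $m$ converges for every $d$, so $|F|\le C_d$ uniformly in $\sigma$.

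It follows that $R\le C_de^{-(a-d)x}$. The histories with $m=1$ and $\sigma<a+d$ give $R\ge c_de^{-(a+d)x}$. Since $d$ is arbitrarily small,
$$w/R=e^{ax+o(x)}.\tag{9}$$
For $\gamma<a$ we therefore study the operator
$$(T_\gamma f)(x)=e^{\gamma x}\int K(\sigma,X_0+x)f\phi\,d\sigma,$$
with values in $L^2(0,\infty)$. We fix $\gamma$ for now, write $T=T_\gamma$, and denote its singular values by $t_1\ge t_2\ge\dots$.

**The nodes.** The following construction is classical in rational approximation; cf. [11]. Put $A=a-\gamma$, $B=b-\gamma$ and $\mathsf K'=\mathsf K(\sqrt{1-A^2/B^2})$. On $[A,B]$ define the probability measure
$$d\mu(s)=\frac{B\,ds}{\mathsf K'\sqrt{(s^2-A^2)(B^2-s^2)}}.$$
The potential $W(v)=\int\ln\frac{s+v}{s-v}\,d\mu(s)$ satisfies $W(0)=0$ and
$$W'(v)=\frac{\pi B}{\mathsf K'\sqrt{(A^2-v^2)(B^2-v^2)}}.$$
This derivative is imaginary on $[A,B]$, so $\operatorname{Re}W$ is constant there. Integrating from $0$ to $A$ gives the constant,
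$$V=\pi\,\mathsf K(A/B)/\mathsf K'.$$
At a small distance $d$ from the interval, $\operatorname{Re}W=V+O(\sqrt d)$.

Define nodes $s_1<\dots<s_n$ by $\mu([A,s_j])=(j-\tfrac12)/n$, and put
$$Q_n(v)=\prod_{j=1}^n\frac{v-s_j}{v+s_j}.$$
The nodes are at least $cn^{-2}$ from each other and from the endpoints. Each lies in its own cell of $\mu$-mass $1/n$. The sum of a function over the nodes therefore differs from $n$ times its $\mu$-integral by at most its total variation. For $v$ at distance $d$ from $[A,B]$, this yields
$$\ln|Q_n(v)|=-nV+O\big(n\sqrt d+\ln(1/d)\big).\tag{10}$$

By Cauchy's determinant formula, the Gram determinant of the functions $e^{-s_jx}$ is
$$\Delta_n=\prod_j\frac1{2s_j}\prod_{k\ne j}\left|\frac{s_j-s_k}{s_j+s_k}\right|.$$
Because of the spacing of the nodes, the product over $k\neq j$ is at least $c\,|Q_n(s_j+in^{-3})|$. Equation (10) then gives
$$\ln\Delta_n\ge-Vn^2-O(n\ln n).\tag{11}$$

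**The upper bound.** The same determinant formula shows that the distance from $e^{-vx}$ to the span of the $e^{-s_jx}$ is $|Q_n(v)|/\sqrt{2\operatorname{Re}v}$. Project $Tf$ on this span, using (8) with $v=u-\gamma$ and $d<A/2$. The result is an approximation of $T$ of rank $n$, so
$$t_{n+1}\le C_d\exp\big[-n(V-C\sqrt d)\big],$$
where $C$ does not depend on $d$. Letting first $n\to\infty$ and then $d\to0$,
$$t_k\le e^{-Vk+o(k)}.\tag{12}$$

**The lower bound.** The idea is that energy only decreases. A change of efficiency in a narrow window does not affect primaries below that window. For primaries inside it, the change affects only histories with almost no room to regenerate.

Take $n$ large and $L=\lceil q\log_2n\rceil$, with a fixed $q>4$ to be chosen. The windows of level $L$ have width $d$ of order $n^{-q}$. Let $J_j$ be one containing $s_j+\gamma$, let $\xi_j=\xi_{J_j}$, and let $f_j$ be the normalized indicator of $J_j$. The $f_j$ are orthonormal.

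Since $\omega\le\sigma$, the function $Tf_j$ does not depend on $\xi_i$ for $i>j$. It is affine in $\xi_j$, and
$$H_j=-\,\partial(Tf_j)/\partial\xi_j$$
is not random. Only histories with $\sigma_1,\dots,\sigma_m$ and $\omega$ all in $J_j$ contribute to $H_j$.

Let $g_1,\dots,g_n$ be the basis dual to the $e^{-s_jx}$ within their span. Its Gram determinant is $1/\Delta_n$, and
$$\int_0^\infty g_i(x)e^{-vx}dx=\frac{\Phi_i(v)}{\Phi_i(s_i)},\qquad\Phi_i(v)=\frac{Q_n(v)}{v-s_i}.$$
Indeed, the right side is a combination of the $1/(v+s_k)$ and equals $\delta_{ij}$ at $v=s_j$.

For $|v-s_j|\le n^{-4}$, the logarithmic derivative of $\Phi_j$ is $O(n^3)$. Also $\Phi_i/\Phi_j=(v-s_j)/(v-s_i)$. Thus
$$\Phi_i(v)/\Phi_j(s_j)=\delta_{ij}+O(n^3|v-s_j|).\tag{13}$$

We now estimate $D_0=\det\langle g_i,H_j\rangle$. Multiplying the $(i,j)$ entry by $\Phi_i(s_i)/\Phi_j(s_j)$ leaves the determinant unchanged. We evaluate the resulting entries from (8), shrinking the contour to the circle $|u-\gamma-s_j|=n^{-4}$, which encloses $J_j$.

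- By (13), the histories with $m=1$ contribute $h_j[\delta_{ij}+O(n^3d)]$, where
$$h_j=\delta\,2^{-L^2}\!\int f_j\phi\,d\sigma\int_{m=1}\!d\nu_\sigma\,\epsilon_0\chi_{J_j}\,\sigma e^{-\sigma(X_0-\ell)}\ \ge\ c\,\delta\,2^{-L^2}d^{\,r+1/2}n^{-2r}.$$
For the inequality, keep only $\sigma$ in the third quarter of $J_j$ and $\omega\ge\sigma-d/4$. There $\chi_{J_j}=1$ and $\epsilon_0\ge cn^{-2r}$, and (C) applies.

- By (7) and (13), the histories with $m\ge2$ contribute at most
$$C\delta\,2^{-L^2}d^{\,r+1/2}\sum_{m\ge2}(Cd^\beta)^{m-1}n^{-4}(Cn^4)^m=h_j\,O(n^{4+2r}d^\beta),$$
provided $q\beta>4$.

Choose $q\ge5$ with $q\beta\ge6+2r$. Every entry is then $h_j[\delta_{ij}+O(n^{-2})]$, and therefore
$$|D_0|\ge c\prod_jh_j\ge e^{-Cn\ln^2n}.\tag{14}$$

Let $D_j$ be the determinant obtained from $D_0$ by replacing $H_1,\dots,H_j$ with $Tf_1,\dots,Tf_j$. Then
$$D_j=-\xi_jD_{j-1}+D_j',$$
where neither $D_{j-1}$ nor $D'_j$ depends on $\xi_j$. Conditioning on all the other coefficients, we see that $|D_j|<n^{-3}|D_{j-1}|$ has probability at most $2n^{-3}$. Hence $|D_n|\ge n^{-3n}|D_0|$, except with probability $2n^{-2}$. By the Borel–Cantelli lemma, this inequality almost surely holds for all large $n$.

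The volume spanned by the $Tf_j$ is at most $t_1\cdots t_n$, so $|D_n|\le\Delta_n^{-1/2}\,t_1\cdots t_n$. With (11) and (14), we obtain
$$t_1\cdots t_n\ge\exp[-Vn^2/2-o(n^2)].$$
Bounding the first $k-1$ factors by (12) leaves
$$t_k^{\,n-k+1}\ge t_k\cdots t_n\ge\exp[-V(n^2-k^2)/2-o(n^2)].$$
For $n=\lceil(1+\eta)k\rceil$ this gives $\ln t_k\ge-V(1+\eta/2)k-o(k)$. Since $\eta>0$ is arbitrary, (12) is almost surely an equality.

**Parts (i) and (ii).** By (9), for each small $\eta>0$,
$$c_\eta\|T_{a/2-\eta}f\|^2\le I(f)\le C_\eta\|T_{a/2+\eta}f\|^2.$$
The min–max principle transfers these inequalities to the eigenvalues. The rate $V$ is continuous in $\gamma$, and at $\gamma=a/2$ we have $A/B=\kappa$ and $2V=\ln\Lambda$. Letting $\eta\to0$ along a sequence proves (i) and (ii).

**Part (iii).** Now let $f_1,\dots,f_n$ describe the given bins, in increasing order. Choose a window $J_j$ in the interior of each bin, below part of the support of $f_j$, and define $H_j$ as before. It is nonzero if $J_j$ is chosen so that $f_j$ has positive mass in its third quarter, which is always possible.

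Only labels between the bottom of $J_j$ and the top of bin $j$ enter $H_j$. By (8), the Laplace transforms of the $H_j$ are therefore analytic outside disjoint compact intervals and vanish at infinity. Liouville's theorem shows that they are linearly independent. Taking the $g_i$ dual to the $H_j$ gives $D_0=1$. The recursion above then gives $D_n\ne0$ almost surely, so the angular distributions of the bins are linearly independent. ∎

**A blind detector.** The words "almost every" cannot be omitted. Suppose that each interaction lowers $\ln\sigma$ by an amount uniform on $(0,1)$, and that $\ln(b/a)\le1$. Let the detector see every interaction above threshold in a thin surface layer. Then (A)–(C) hold with $\beta=1$ and $r=0$. The density $k(\sigma,t)$ of interactions above threshold at depth $t$ obeys
$$\partial_tk=-\sigma k+\sigma\int_a^\sigma k(\sigma',t)\,\frac{d\sigma'}{\sigma'},\qquad k(\sigma,0)=\sigma.$$
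The solution is $k=\sigma e^{-at}$. Every primary energy gives the same angular distribution, and $\lambda_2=0$.

## 4. An Example

For $10^7\le E/\mathrm{GeV}\le10^{12}$, the total neutrino–nucleon cross section is approximately $7.84\times10^{-36}(E/\mathrm{GeV})^{\alpha}$ cm², with $\alpha=0.363$. Neutral currents account for a fraction $0.295$ of it [12]. Equation (4) then gives:

| Decades from $E_-$ to $E_+$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| $b/a$ | 2.31 | 5.32 | 12.3 | 28.3 | 65.3 |
| $\Lambda$ | 41 | 15 | 8.8 | 6.2 | 4.8 |

Between $10^8$ and $10^{11}$ GeV, the asymptotic gain is about one feature for each tenfold increase in exposure.

Single events can be treated exactly in a model with no energy scale. Take $\sigma\propto E^\alpha$ at all energies and $w\propto X$ on $(0,\infty)$. At each interaction, let the neutrino be regenerated at once with energy $zE$, with probability $\rho(dz)$ on $0<z<1$. Let a neutrino reaching the exit trigger the detector with a small probability proportional to $E^p$, where $p\ge0$. Interactions near the surface, as in ref. [1], correspond to $p=\alpha$. Taus whose range is limited by decay correspond to $p=1+\alpha$. Define
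$$\psi(s)=1-\int z^{\,p+\alpha(s-2)}\rho(dz).$$

**Theorem 2.** *Suppose $\psi(0)>0$. The column depth of a detected event with primary energy $E$ is distributed as*
$$X=\frac{G\,e^{Y}}{\sigma(E)}.\tag{15}$$
*Here $G$ has density $te^{-t}$, while $Y\ge0$ is independent of $G$ and has $\langle e^{-nY}\rangle=\psi(0)\cdots\psi(n-1)$. The angular distribution determines the shape of any primary spectrum with a finite event rate. For a fixed primary energy, every unbiased estimate of $\ln E$ from $N$ angles has variance at least $1/(2\alpha^2N)$.*

The variable $e^{-Y}$ is the "remainder" of Bertoin and Yor, and its construction below follows Berg [13].

*Proof.* Let $\tilde\rho$ be the image of $z^{p-2\alpha}\rho(dz)$ under $y=-\alpha\ln z$. Its mass is $1-\psi(0)<1$. Hence $U=\sum_{n\ge1}\tilde\rho^{*n}/n$ is a finite measure, and $-\ln\psi(s)=\int e^{-sy}U(dy)$.

Let $Y$ be the sum of the points of a Poisson process with intensity $U(dy)/(1-e^{-y})$. The sum converges because $\min(1,y)/(1-e^{-y})$ is bounded. We have
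$$\langle e^{-sY}\rangle=\exp\Big[-\int\frac{1-e^{-sy}}{1-e^{-y}}\,U(dy)\Big],\qquad\langle e^{-(s+1)Y}\rangle=\psi(s)\langle e^{-sY}\rangle.\tag{16}$$

By scaling, the response is proportional to $E^pk(\sigma X)$, where
$$k'(t)=-k(t)+\int z^pk(z^\alpha t)\,\rho(dz),\qquad k(0)=1.$$
Gronwall's inequality shows that the locally bounded solution is unique. For an entire function, the equation reads $k^{(n+1)}(0)=-\psi(n+2)k^{(n)}(0)$. By (16), it is solved by
$$k(t)=\big\langle e^{-2Y}\exp(-te^{-Y})\big\rangle\big/\langle e^{-2Y}\rangle.$$
Among detected events, $t=\sigma X$ has density proportional to $tk(t)$. This is the density of $Ge^Y$, which proves (15).

Thus the distribution of $\ln X$ is that of $-\ln\sigma(E)$, weighted by the event yield $E^{p-2\alpha}$ and convolved with that of $\ln G+Y$. The characteristic function of $\ln G+Y$ is $\Gamma(2+i\tau)\langle e^{i\tau Y}\rangle$. By (16) it has no real zeros, so the convolution determines the spectrum uniquely.

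Finally, revealing $Y$ cannot decrease the Fisher information. Given $Y$, the score for $\ln E$ is $\alpha(2-G)$, whose variance is $2\alpha^2$. The Cramér–Rao inequality completes the proof. ∎

The information $2\alpha^2$ per event is attained by pure absorption. Whatever the regeneration in this model, one angle leaves a standard deviation of at least $0.85$ in an unbiased estimate of $\log_{10}E$.

For illustration, take $p=\alpha$ and $\rho(dz)=0.295\times3z^2dz$, which represents neutral currents with mean inelasticity $1/4$. Then $\psi(s)=(s+4.83)/(s+7.26)$. The variable $e^{-Y}$ has a beta distribution, with $\langle Y\rangle\approx0.45$ and $\operatorname{Var}Y\approx0.08$. Since $\langle\ln G\rangle=0.423$ and $\operatorname{Var}\ln G=0.645$, the unbiased relation between angle and energy is
$$\ln\sigma(\hat E)=0.87-\ln X.$$
Its standard deviation is $1.0$ decade in energy. Ignoring regeneration would lower $\hat E$ by a factor of $3.4$.

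Ref. [1] associates $\theta=80^\circ$ with about $10^9$ GeV. In rock of density $2.65$ g/cm³, this angle has $X=5.9\times10^8$ g/cm². The relation above gives $\hat E\approx10^8$ GeV, uncertain by a factor of ten in either direction.

## 5. Discussion

The energy filter of ref. [1] survives regeneration. For almost every efficiency, the angles determine any given binning of the spectrum. The leading cost of resolving it is the same as for pure absorption. This remains true for new interactions which preserve our assumptions: they change $\Lambda$ only through $b/a$.

Theorem 1 is asymptotic. We have not evaluated the $o(k)$ terms, and they can be large near a blind efficiency. The theorem therefore does not replace a forecast for a particular instrument with few events. Theorem 2 holds for any $N$, but requires scaling. Both concern the information in the angles, and a calorimetric measurement of the shower adds to it. We have also assumed a uniform medium and an acceptance which factorizes in angle and energy.

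Two other idealizations can be controlled. Suppose a class of events has response $K_1$, with $\int wK_1\,dX\le\eta$ for every primary energy. By the Cauchy–Schwarz inequality, including this class raises each $\lambda_k$ by at most $\eta$. Rare long tau paths which violate (A) therefore leave the upper bound on $M(N)$ in force while $N\eta\ll1$. Likewise, ending the chords at the diameter of the Earth lowers each $\lambda_k$ by at most the corresponding $\eta$, which by (8) decreases exponentially with the diameter. For a finite Earth the upper bound thus always holds, while its attainment refers to exposures with $N\eta\ll1$.

## References

[1] G. Domokos and S. Kovesi-Domokos, hep-ph/9801362; hep-ph/9805221.

[2] F. Halzen and D. Saltzberg, Phys. Rev. Lett. **81**, 4305 (1998).

[3] D. Fargion, Astrophys. J. **570**, 909 (2002); J. L. Feng, P. Fisher, F. Wilczek and T. M. Yu, Phys. Rev. Lett. **88**, 161102 (2002).

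[4] A. Nicolaidis and A. Taramopoulos, hep-ph/9603382; V. A. Naumov and L. Perrone, hep-ph/9804301; A. C. Vincent, C. A. Argüelles and A. Kheirandish, arXiv:1706.09895.

[5] J. Alvarez-Muñiz et al., arXiv:1707.00334; M. H. Reno, J. F. Krizmanic and T. M. Venters, arXiv:1902.11287; A. Garcia, R. Gauld, A. Heijboer and J. Rojo, arXiv:2004.04756.

[6] J. F. Krizmanic, arXiv:2610.08748.

[7] P. Jain, J. P. Ralston and G. M. Frichter, hep-ph/9902206.

[8] A. Kusenko and T. J. Weiler, Phys. Rev. Lett. **88**, 161101 (2002).

[9] I. Esteban, S. Prohira and J. F. Beacom, arXiv:2205.09763.

[10] H. Widom, Arch. Rational Mech. Anal. **17**, 215 (1964); J. G. McWhirter and E. R. Pike, J. Phys. A **11**, 1729 (1978); M. Bertero, P. Boccacci and E. R. Pike, Proc. R. Soc. Lond. A **383**, 15 (1982).

[11] B. Beckermann and A. Townsend, arXiv:1609.09494; M. Webb, arXiv:2509.14017.

[12] R. Gandhi, C. Quigg, M. H. Reno and I. Sarcevic, hep-ph/9807264, eq. (2.10).

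[13] J. Bertoin and M. Yor, Electron. Commun. Probab. **6**, 95 (2001); C. Berg, math/0412340.
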